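# Intrinsic Delaunay triangulations are 5-happy: a short proof with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löffler, Ophelders, Silveira and Staals proved that a shortest path on a polyhedral surface visits each triangle of an intrinsic Delaunay triangulation only a bounded number of times. We give a short proof based on one observation: the radii from a triangle's circumcentre to its corners are shortest paths, and every line through the triangle meets one of them. The proof gives the optimal bounds of four visits per edge and five per triangle.

## 1. Statement and context

A *portalgon* is a finite collection of disjoint simple polygons, in which some disjoint pairs of equally long sides are glued isometrically. The result is a surface $\Sigma$ with a path metric $d$. It may have boundary and need not be orientable. We speak of *corners* and *sides* in the plane, and call their images in $\Sigma$ *vertices* and *edges*. Two portalgons are *equivalent* if their surfaces are isometric.

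A portalgon made of triangles is an *intrinsic Delaunay triangulation* if the two angles opposite each interior edge sum to at most $\pi$. Loops, multiple edges and triangles glued to themselves are allowed.

Let $K$ be one of the closed polygons or one of their closed sides. The *visits* of a path $\gamma$ to $K$ are the connected components of the preimage of $\gamma$ under the gluing map $K\to\Sigma$. Counting components in $\Sigma$ instead cannot give a larger number, so our upper bounds cover that convention too. A portalgon is *$h$-happy* if every shortest path visits every polygon at most $h$ times. For general portalgons, $h$ is not bounded by any function of the number of corners.

### Previous work

Löffler, Ophelders, Silveira and Staals [1, Section 4] proved that intrinsic Delaunay triangulations are $O(1)$-happy. Hence every portalgon with $n$ corners is equivalent to an $O(1)$-happy one with $O(n)$ corners. This is the theorem reproved here. We do not treat the algorithms of [1].

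Their proof bounds the number of intersections with an edge by six. It works in the universal cover of the punctured surface, classifies crossings by direction, and extracts a monotone triple of crossings on one half of the edge. It then reaches a contradiction by analysing several auxiliary discs, chords and arcs. Later work [4, 5] quotes the theorem from [1], and I know of no other proof.

### What is new

**Theorem.** *In every intrinsic Delaunay triangulation, every shortest path visits each side at most 4 times and each triangle at most 5 times. Both bounds are attained.*

**Corollary.** *Every portalgon with $n$ corners is equivalent to a 5-happy portalgon with at most $n-2$ triangles.*

To deduce the corollary, cut the polygons along diagonals into at most $n-2$ triangles. Any triangulation of a compact piecewise flat surface, with or without boundary, can be made Delaunay by finitely many edge flips ([3]; [2, Propositions 11 and 12]). Flips preserve the surface and the number of triangles.

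This classical existence result, on which [1] also relies, is the only result we import. The proof of the theorem itself is self-contained.

The new ingredient is the counting argument of Section 2.3, which replaces the geometric analysis of [1]. Each visit is charged either to the circumradius of a corner or to an endpoint of the path. This gives $2+2$ for a side and $3+2$ for a triangle. The sharp constants and the example in Section 3 are also new.

## 2. Proof of the upper bounds

### 2.1 Removing the boundary

Suppose that $\Sigma$ has boundary. Join two copies of $\Sigma$ by a tall collar, forming the closed surface
$$\Sigma^*=(\Sigma\times\{0,N\})\cup(\partial\Sigma\times[0,N]).$$
For each boundary edge $e$, cut the rectangle $e\times[0,N]$ into two right triangles.

An edge between two right triangles satisfies the Delaunay condition. A former boundary edge $e$ is opposite an old angle smaller than $\pi$ and a new angle $\arctan(|e|/N)$. So for large $N$ the whole triangulation of $\Sigma^*$ is Delaunay.

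The projection $\Sigma^*\to\Sigma$ does not increase lengths, so shortest paths of $\Sigma\times\{0\}$ remain shortest in $\Sigma^*$. We may therefore **assume that $\Sigma$ has no boundary**. (This construction combines the tall caps of [2] with the doubling used in [5, Observation B.1].)

### 2.2 Two lemmas

A shortest path is simple, and it is straight at every point that is not a vertex. The following consequence is standard.

**Lemma 1 (exchange).** *Let $p\ne q$ be points of a shortest path $\alpha$, where $p$ is neither a vertex nor an endpoint of $\alpha$. Let $\beta$ be a shortest path from $p$ to $q$ with no vertex in its interior. Then $\beta$ is the subpath $\alpha[p,q]$.*

*Proof.* Replacing $\alpha[p,q]$ by $\beta$ turns $\alpha$ into another shortest path, which must also be straight at $p$. So $\beta$ and $\alpha[p,q]$ leave $p$ in the same direction. They have equal length and cannot separate before reaching a vertex. ∎

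Fix a triangle $T$, drawn in the plane, with circumcentre $c$, circumradius $R$ and closed circumdisc $D$.

**Lemma 2.** *The gluing map $T\to\Sigma$ extends to a continuous map $\varphi:D\to\Sigma$ with the following properties.*

*(a) On the interior of $D$, the map $\varphi$ is a local isometry and avoids all vertices.*

*(b) For every $a\in T$, the map $\varphi$ sends the segment $[c,a]$ isometrically onto a shortest path.*

Part (a) is the usual empty-disc property. We include Delaunay's argument for it ([6]; [2, Proposition 10]), because the same inequality gives (b). Part (b) is related to [2, Lemmas 6 and 7].

*Proof.* For a planar triangle $S$ with circumcentre $c_S$ and circumradius $R_S$, put
$$P_S(x)=R_S^2-|x-c_S|^2 .$$
On a side $uv$ of $S$ this equals $|x-u|\,|x-v|$. So these functions, each restricted to its own triangle, fit together into a continuous function $P$ on $\Sigma$ that vanishes at the vertices.

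Lay out two adjacent triangles $S,S'$ on opposite sides of their common side. The function $P_{S'}-P_S$ is affine and vanishes on that side. It is nonnegative at the third corner of $S'$, since the Delaunay condition says that this corner is not inside the circumcircle of $S$. Hence $P_{S'}\ge P_S$ on the half-plane containing $S'$.

Fix an interior point $z$ of $T$. For each ray from $z$, follow the corresponding straight path on $\Sigma$ as long as it meets no vertex. Lay out along the ray the triangles $T=S_0,S_1,\dots$ that the path traverses. When the ray is at $x\in S_j$, let $\varphi(x)$ be the corresponding point of $\Sigma$. Since $x$ lies beyond all the sides crossed so far,
$$P(\varphi(x))=P_{S_j}(x)\ge\dots\ge P_{S_0}(x)=R^2-|x-c|^2. \tag{1}$$
The right-hand side is positive inside $D$, so no vertex is met before $\partial D$. Thus $\varphi$ is defined on all of $D$ and extends the gluing map.

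A thin strip around a vertex-free straight path unfolds into the plane, and the same unfolding serves all nearby segments from $z$. So $\varphi$ is a local isometry inside $D$. It is therefore 1-Lipschitz there, and also on all of $D$ by taking limits along the rays. This proves continuity and (a).

For (b), suppose that $d(\varphi(c),\varphi(a))<|a-c|\le R$. By (a), the straight paths from $\varphi(c)$ follow the images of the radii of $D$ and meet no vertex before length $R$. A shortest path from $\varphi(c)$ to $\varphi(a)$ is therefore the image of a segment $[c,x]$ with $|x-c|<|a-c|$. Now (1) gives the contradiction
$$P(\varphi(a))=P(\varphi(x))\ge R^2-|x-c|^2>R^2-|a-c|^2=P(\varphi(a)).$$
∎

### 2.3 Counting visits

Let $\gamma$ be a shortest path. Let $K$ be $T$ or one of its sides, and let $k\in\{2,3\}$ be its number of corners. From now on, "corner" means a corner of $K$. Call the $k$ segments from $c$ to the corners *spokes*, and put
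$$H=\operatorname{conv}(K\cup\{c\})=\bigcup_{a\in K}[c,a],\qquad X=H\cap\varphi^{-1}(\gamma).$$
A *strand* is a path component of $X$. An *end* is a point of $H$, other than a corner, that maps to an endpoint of $\gamma$.

All points of $H$ except the corners lie inside $D$. So by Lemma 2(a), near any point $x\in X$ that is not a corner, the set $\varphi^{-1}(\gamma)$ is a single straight segment. This segment extends to both sides of $x$ unless $x$ is an end.

**(i) Different visits lie in different strands.**

A simple arc in $X$ can turn only at corners. If it joins two points of $K$, it therefore consists of segments with endpoints in $K$. By convexity it stays in $K$.

**(ii) A strand that meets $K$ and contains no end meets a spoke.**

Take a point $x\in K$ of the strand. If $x$ is a corner, we are done. Otherwise let $\ell$ be the line carrying $\varphi^{-1}(\gamma)$ near $x$. With no end to stop it, the strand contains all of $\ell\cap H$.

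Since $\ell$ meets $K$, the corners do not all lie strictly on one side of $\ell$. The union of the spokes is connected and contains the corners, so it meets $\ell\cap H$.

**(iii) Each spoke meets at most one strand that contains no end.**

Let $x\ne y$ be points of one spoke that belong to such strands, with $x$ nearer to $c$. Then $\varphi(x)$ is neither a vertex nor an endpoint of $\gamma$. By Lemma 2, $\varphi([x,y])$ is a shortest path with no vertex in its interior. By Lemma 1 it is part of $\gamma$, so $x$ and $y$ lie in the same strand.

Together, (i)–(iii) give
$$\#\text{visits}\le k+\#\text{ends}. \tag{2}$$
Since $\varphi$ need not be injective, we still have to count the ends.

**(iv) If two distinct ends $x,y$ have the same image, then neither $[c,x]$ nor $[c,y]$ can be prolonged away from $c$ within $H$. In particular, $x,y\in K$.**

By Lemma 2(b),
$$|x-c|=d(\varphi(c),\varphi(x))=|y-c|,$$
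so neither point is $c$. Suppose that $[c,x]$ extends to a longer segment $[c,x']\subset H$. Lemma 1, applied to $\alpha=\varphi([c,x'])$ and $\beta=\varphi([y,c])$, shows that $[c,x]$ and $[c,y]$ map to the same path. As $\varphi$ is injective near $c$, they have the same direction. Hence $x=y$, a contradiction. The same argument applies to $[c,y]$.

On $K$, the map $\varphi$ is the gluing map. So by (iv), each endpoint of $\gamma$ gives at most one end, with one exception: if $K=T$ and the endpoint lies on an edge along which $T$ is glued to itself, it may give two.

By (2), a side is visited at most 4 times. A triangle is visited at most 5 times if no two of its sides are glued together, and at most 7 times in any case. **This already proves the theorem of [1].**

### 2.4 From seven to five

Suppose that an endpoint $p$ of $\gamma$ gives two ends $x,y$. They lie in the interiors of two sides of $T$ that are glued into one edge $e$. We show that one of them can be removed from the list of ends without affecting (2).

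By (iv), neither point lies on a spoke, so the proof of (iii) is unaffected by the removal. Also by (iv), both points lie on $\partial H$, so their two sides lie on supporting lines of $H$. For (ii) there are three cases.

- If $\gamma$ leaves $p$ transversally to $e$, it enters $T$ at one of the two points, say $x$. The strand then stops at $x$ exactly where its line leaves $H$. So the proof of (ii) remains valid after removing $x$.
- If $\gamma$ runs along $e$ from $p$ to a vertex, the strand of $x$ contains a corner. It thus meets a spoke, and we remove $x$.
- Otherwise $\gamma$ lies entirely in the interior of $e$ and visits $T$ only twice, so there is nothing to prove.

Doing this for both endpoints leaves at most two ends, and (2) gives at most 5 visits. ∎

## 3. Both bounds are attained

**Construction.** On the circle of radius 5 about the origin, take the five points
$$m=(-3,4),\quad u=(-4,3),\quad v=(0,-5),\quad w=(4,3),\quad m'=(3,4).$$
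Their mutual distances are at least $\sqrt2$. Fix a small $\varepsilon>0$. Choose eight equally long chords, called *ports*, that cut off pairwise disjoint short arcs avoiding $u,v,w$:

- a port $M$ within distance $\varepsilon$ of $m$, and a port $M'$ within distance $\varepsilon$ of $m'$;
- for each $z\in\{u,v,w\}$, two ports $z^-,z^+$ within distance $\varepsilon$ of $z$, one on each side of $z$ along the circle.

Let $Q$ be the convex hull of $u,v,w$ and the ports. Glue
$$M\sim u^-,\qquad u^+\sim v^-,\qquad v^+\sim w^-,\qquad w^+\sim M'.$$
Triangulate $Q$ so that $T=uvw$ is one of the triangles. Since $Q$ is inscribed in a circle, the angles opposite each diagonal sum to exactly $\pi$. The angle opposite each port is acute. So the triangulation is Delaunay.

**The path.** Let $\gamma$ be a shortest path from $s=(-2,3)$ to $t=(2,3)$. Both points lie on the side $uw$. Seen in $Q$, the path is a sequence of segments separated by jumps between glued ports.

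Going from $s$ to $M$, through all four gluings, and from $M'$ to $t$ costs $2\sqrt2+O(\varepsilon)$. For small $\varepsilon$, each of the following alternatives is longer.

- A path with no jump has length at least 4.
- A path with jumps whose first port is not $M$, or whose last port is not $M'$, has length at least $2+\sqrt2-O(\varepsilon)$.
- A path with an intermediate segment joining ports near two different ones of the five points has length at least $3\sqrt2-O(\varepsilon)$.

Hence the preimage of $\gamma$ in $Q$ lies in the pairwise disjoint $\varepsilon$-neighbourhoods of the five sets
$$[s,m],\quad \{u\},\quad \{v\},\quad \{w\},\quad [m',t].$$
To get from $M$ to $M'$, the path must use a segment between $z^-$ and $z^+$ for each $z\in\{u,v,w\}$. Such a segment crosses both sides of $T$ incident to $z$.

So $\gamma$ meets $T$ in all five neighbourhoods and meets $uw$ in four of them. It therefore visits $T$ five times and $uw$ four times. The gluing map is injective on $T$, so these counts are the same when taken in $\Sigma$. Section 2.1 turns the example into one on a closed surface. ∎

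## References

[1] M. Löffler, T. Ophelders, R. I. Silveira and F. Staals, *Shortest paths in portalgons*, Proc. SoCG 2023, article 48; arXiv:2303.08937.

[2] A. I. Bobenko and B. A. Springborn, *A discrete Laplace–Beltrami operator for simplicial surfaces*, Discrete Comput. Geom. 38 (2007), 740–756. Numbering follows arXiv:math/0503219.

[3] C. Indermitte, Th. M. Liebling, M. Troyanov and H. Clémençon, *Voronoi diagrams on piecewise flat surfaces and an application to biological growth*, Theoret. Comput. Sci. 263 (2001), 263–274.

[4] L. Dubois, *Computing the intrinsic Delaunay triangulation of a closed polyhedral surface*, Proc. SoCG 2026, article 40; arXiv:2601.03954.

[5] Y. Gao, S. Kisfaludi-Bak and R. Lidón, *Computing the geodesic diameter of portalgons*, arXiv:2612.09844.

[6] B. Delaunay, *Sur la sphère vide*, Izv. Akad. Nauk SSSR, Otd. Mat. Estestv. Nauk (1934), 793–800.
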